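\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Dt}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cod}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\title{Prescribing the Time-curvature of a Deforming Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time-curvature is the part of the commutator of covariant time and space
derivatives that comes from the time dependence of the metric. On a closed
oriented surface it is a time-dependent 1-form. A second Bianchi identity, in
integrated form, fixes its time integral up to an exact form in terms of the
initial and final metrics. We prove that this is the only constraint: every
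time-dependent 1-form that satisfies it is the time-curvature of a smooth
deformation between the two metrics. This holds without exception in genus at
least two, and on the sphere and torus under nondegeneracy conditions that
cannot be dropped. In every genus we determine exactly which pairs of metrics
are joined by a deformation of zero time-curvature. On the sphere they are the
pairs with the same Gauss curvature form.
\end{abstract}

\section{Introduction}

The equations of motion of a film, a membrane or an interface involve a metric
that changes with time. Exchanging a time derivative with a space derivative
in such equations produces a curvature term. It is natural to ask what values
this term can take, and when a given change of shape can be carried out so
that the term is absent.

Time derivatives that transform as tensors were used by Oldroyd~\cite{Old} in
rheology and by Scriven~\cite{Scr} for interfaces. Thiffeault~\cite{Thi}
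derived the convective, corotational and directional derivatives from one
transformation law, and computed their commutator with the spatial derivative.
In it he isolated the \emph{time-curvature}~$S$. He showed that $S$ obeys the
first Bianchi identity, and that it vanishes when a fixed metric is multiplied
by a function of time. He found no second Bianchi identity. Later work has
extended and organised the derivatives themselves~\cite{NV,KD,GRT}, and a
temporal curvature has been computed for embedded moving
surfaces~\cite{Gri,Afa}. All of these take the motion as given. We are not
aware of a solution to the inverse problem of finding a motion with given
time-curvature.

The closest results concern $S=0$, which says that the rate of change of the
metric is a Codazzi tensor. If $B$ is a positive Codazzi tensor of~$g$, then
$g$ and $g(B\cdot,B\cdot)$ have conjugate Levi-Civita connections
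(see~\cite{SSV}), and linear interpolation from the identity to~$B$ gives
$S=0$. By a theorem of Labourie and Schoen~\cite{Lab,Sch}, any two hyperbolic
metrics on a closed surface are related in this way after an isotopy. On a
flat space, pulling back the metric by a gradient flow also gives $S=0$, and
Abdelgalil and Georgiou~\cite{AG} have recently proved controllability of
diffeomorphisms by gradient flows. These results cover particular pairs of
metrics. Gradient flows no longer give $S=0$ once the surface is curved.

In this paper we solve the inverse problem on closed oriented surfaces, with
no assumption on the sign of the curvature. Section~\ref{sec:bianchi} gives
the second Bianchi identity. Section~\ref{sec:surf} integrates it to a
constraint on~$S$ and states the main results, which say that the constraint
is sufficient: Theorem~\ref{thm:main} for a prescribed time-curvature, and
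Theorem~\ref{thm:flat} for zero time-curvature.

The identity and the constraint are known in other language. The first belongs
to Uhlenbeck's treatment of moving frames in Ricci flow~\cite{Ham,AH}. The
second describes the variation of the connection on the canonical bundle,
which is the momentum map of Diez and Ratiu~\cite{DR}. Sufficiency is the new
result.

The difficulty is that Codazzi tensors are defined by a differential equation
whose coefficients change during the motion. They cannot be multiplied by
cut-off functions, as the controls in~\cite{AC} can. Section~\ref{sec:cod}
shows that their commutators nevertheless generate all functions, up to
constants. Section~\ref{sec:three} corrects an arbitrary deformation in three
stages. The last stage uses the classical idea of producing commutators by
rapid oscillation~\cite{Liu}, arranged here so that it gives an exact
solution. The proofs are completed in Section~\ref{sec:proof}.
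Section~\ref{sec:high} shows that a generic metric in higher dimensions has no
such freedom.

\section{The Second Bianchi Identity}
\label{sec:bianchi}

An \emph{evolution} on a connected manifold $M$ is a family of Riemannian
metrics $g_t$, smooth on $[0,1]\times M$. The time-curvature is a tensor under
time-dependent changes of coordinates~\cite{Thi}, so we may work in Eulerian
coordinates. With an overdot for $\partial/\partial t$, the time-curvature and
the rate of strain of the metric are
\begin{equation}
 S_{ijk}=\nabla_i\dot g_{jk}-\nabla_j\dot g_{ik},\qquad
 \kappa=\tfrac12 g^{-1}\dot g .
\end{equation}
We call the evolution \emph{time-flat} if $S=0$. For an endomorphism field
$h$, put $(d^\nabla h)(X,Y)=(\nabla_Xh)Y-(\nabla_Yh)X$. A symmetric $h$ with
$d^\nabla h=0$ is a \emph{Codazzi tensor}. Thus an evolution is time-flat when
$\kappa$ is Codazzi at each time.

For a fluid at rest, the corotational and directional derivatives
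of~\cite{Thi} both reduce to $\Dt X=\dot X+\kappa X$. The Christoffel symbols
obey
$g_{kl}\dot\Gamma^l_{ij}=\nabla_i\kappa_{jk}+\nabla_j\kappa_{ik}
-\nabla_k\kappa_{ij}$. Hence, for time-independent $Y$,
\begin{equation}
 \Dt\nabla_YX-\nabla_Y\Dt X=\Sigma(Y)X,\qquad
 g(\Sigma(Y)X,X')=\tfrac12S(X,X',Y).
 \label{eq:comm}
\end{equation}
Commuting $\Dt$ with $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and using the
Jacobi identity, we obtain the second Bianchi identity
\begin{equation}
 \dot R(X,Y)+[\kappa,R(X,Y)]=(\nabla_X\Sigma)(Y)-(\nabla_Y\Sigma)(X).
 \label{eq:bianchi}
\end{equation}

\section{Time-curvature on Surfaces}
\label{sec:surf}

Until Section~\ref{sec:high}, $M$ is a closed connected oriented surface. A
metric has an area form $\mu$, a rotation $J$ through a right angle, and a
\emph{curvature form} $\omega=K\mu$, where $K$ is the Gauss curvature. Then
$R=-\omega J$. With $e_1,e_2$ a positive orthonormal basis, define the 1-form
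\[
 \sigma(h)=g\bigl((d^\nabla h)(e_1,e_2),\,\cdot\,\bigr).
\]
We have $\Sigma=sJ$ with $s=\sigma(\kappa)$. The 1-form $s$ carries both
independent components of $S$, and we call it the time-curvature too.
Equation~\eqref{eq:bianchi} becomes
\begin{equation}
 \dot\omega=-ds .
 \label{eq:bianchi2}
\end{equation}
For a function $u$ and a vector field $X$, the definition gives
\begin{equation}
 \sigma(u\,\Id)=*du,\qquad \sigma(uJ)=-du,\qquad
 \sigma(\nabla X)=-\iota_X\omega .
 \label{eq:sigma}
\end{equation}
We write $a\simeq b$ when the 1-form $a-b$ is exact. By~\eqref{eq:sigma}, the
evolution $e^{2tu}g$ has $s=*du$. The pull-back of a metric by the flow of $X$
has $\kappa$ equal to the symmetric part of $\nabla X$, so it has
$s\simeq-\iota_X\omega$.

\subsection{Frames}

Let $L$ be the bundle $TM$ with the fixed inner product
$\langle\cdot,\cdot\rangle=g_0$ and its Levi-Civita connection $\nabla^0$. A
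\emph{frame} is an orientation-preserving bundle isomorphism $P:TM\to L$,
regarded as an $L$-valued 1-form. It defines the metric
$g_P=\langle P\cdot,P\cdot\rangle$, and carries the Levi-Civita connection of
$g_P$ to a connection $\nabla^0+\alpha_PJ$ on~$L$. This is the only metric
connection on $L$ for which $P$ is closed, since closedness means zero
torsion. We have
\begin{equation}
 \omega_{g_P}=\omega_{g_0}-d\alpha_P,\qquad
 \alpha_{e^{\theta J}P}=\alpha_P-d\theta .
 \label{eq:gauge}
\end{equation}

For a path of frames, $P^{-1}\dot P=\kappa+rJ$ for a function $r$, the
\emph{rotation rate}. If $r=0$, then $P$ carries $\Dt$ to
$\partial/\partial t$, and~\eqref{eq:comm} says that $\dot\alpha_P=s$.
By~\eqref{eq:gauge}, in general
\begin{equation}
 \dot\alpha_P=s-dr .
 \label{eq:alphadot}
\end{equation}

For $L$-valued 1-forms $P,Q$, define the 2-form
\[
 \{P,Q\}(X,Y)=\tfrac12\bigl(\langle PY,QX\rangle-\langle PX,QY\rangle\bigr).
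\]
This bracket is bilinear and antisymmetric, and involves no derivatives. If
$P$ is a frame and $h$ is $g_P$-symmetric, then
$\{P,P(h+rJ)\}=r\mu_{g_P}$.

Now let a smooth time-dependent 1-form $s_t$ be given, and put
\begin{equation}
 \beta_t=\int_0^ts_{t'}\,dt',\qquad \nabla^t=\nabla^0+\beta_tJ,\qquad
 \omega_t=\omega_{g_0}-d\beta_t .
 \label{eq:data}
\end{equation}
Let $Z_t$ be the vector space of smooth $L$-valued 1-forms that are closed for
$\nabla^t$. A frame lies in $Z_t$ exactly when $\alpha_P=\beta_t$.
By~\eqref{eq:alphadot}, a path of frames has time-curvature $s_t$ if
\begin{equation}
 P_t\in Z_t,\qquad \{P,\dot P\}=c(t)\,\{P,JP\}
 \label{eq:goal}
\end{equation}
for some function $c$ of time alone. In particular, suppose that a frame $P$
and a small form $h$ are closed for the same metric connection, and that
$\{P,h\}=0$. Then the segment $P+th$ is time-flat.

\subsection{The Integral Constraint}

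Any metric is $g=g_0(B\cdot,B\cdot)$ for a unique positive $g_0$-symmetric
$B$. Define $\tau(g_0,g)=\alpha_B$. Solving
$d^{\nabla^0}B+\alpha_B\wedge JB=0$ gives the explicit expression
\[
 \tau(g_0,g)=(\det B)^{-1}\,\sigma_{g_0}(B)\circ B .
\]
Applying~\eqref{eq:alphadot} to the frames $B_t$ of any evolution, we find
\begin{equation}
 \int_0^1s_t\,dt\simeq\tau(g_0,g_1).
 \label{eq:constraint}
\end{equation}
The exterior derivative of~\eqref{eq:constraint} is the time integral
of~\eqref{eq:bianchi2}. The remaining content is one period condition for each
generator of $H_1(M)$. Concatenating evolutions shows that
$\tau(g,g')+\tau(g',g'')\simeq\tau(g,g'')$.

Our main results are converses to~\eqref{eq:constraint}. Call a metric
\emph{asymmetric} if it has no nonzero Killing field.

\begin{theorem}\label{thm:main}
Let $g_0,g_1$ be metrics on $M$, and let $s_t$, $0\le t\le1$, be a smooth
family of 1-forms. If $M$ is a sphere or a torus, assume that $g_0,g_1$ are
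asymmetric and that none of the forms $\omega_t$ in~\eqref{eq:data} vanishes
identically. Then there is an evolution from $g_0$ to $g_1$ with
time-curvature $s_t$ if and only if~\eqref{eq:constraint} holds.
\end{theorem}

\begin{theorem}\label{thm:flat}
On any closed connected oriented surface, two metrics $g_0,g_1$ are joined by
a time-flat evolution if and only if $\tau(g_0,g_1)$ is exact. On the sphere
this means $K_{g_0}\mu_{g_0}=K_{g_1}\mu_{g_1}$.
\end{theorem}

In genus at least two, every metric is asymmetric by the Poincar\'e--Hopf
theorem, and $\omega_t\not\equiv0$ by the Gauss--Bonnet theorem. We may
therefore use both assumptions of Theorem~\ref{thm:main} in every genus.

\section{Codazzi Tensors}
\label{sec:cod}

We use standard facts about classical pseudodifferential operators on a closed
manifold~\cite{Shu}, and call these simply \emph{operators}. An operator of
order zero is bounded on every Sobolev space $H^m$, and its commutator with a
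covariant derivative $\nabla_Y$ again has order zero. An elliptic operator is
Fredholm and has a generalised inverse of the opposite order. In a smooth
family whose kernels have constant dimension, the generalised inverse depends
smoothly on the parameter.

In this section we fix a metric and identify $L$ with $TM$ by one of its
frames, which becomes $\Id$. Let $Z=\ker d^\nabla$, and restrict $\sigma$ to
symmetric tensors. Integration by parts gives
\begin{equation}
 \int_M\sigma(h)(JX)\,\mu
 =\int_M\langle h-(\operatorname{tr}h)\Id,\nabla X\rangle\,\mu .
 \label{eq:adjoint}
\end{equation}
So $\sigma^*$ is the Killing operator, up to bundle isomorphisms, and
$\sigma\sigma^*$ is elliptic. The range of $\sigma$ consists of the 1-forms
that are $L^2$-orthogonal to $JX$ for every Killing field~$X$. The operator
$E=\sigma^*(\sigma\sigma^*)^{-1}$ has order $-1$ and is a right inverse of
$\sigma$ on that range.

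By~\eqref{eq:sigma}, $h+\theta J$ lies in $Z$ exactly when
$\sigma(h)=d\theta$. This can be solved for $h$ exactly when $\theta$ is
orthogonal to the finite-dimensional space
$\Lambda=\{\operatorname{div}JX: X\text{ Killing}\}$. Consequently
\begin{equation}
 \Lambda=\Bigl\{\lambda\in L^2:\int_M\lambda\,\{\Id,Q\}=0
 \text{ for all }Q\in Z\Bigr\}.
 \label{eq:Lambda}
\end{equation}
The operator $\rho(\theta\mu)=\theta J+E\,d\theta$ has order zero, and
\begin{equation}
 \rho(\theta\mu)\in Z,\qquad \{\Id,\rho(\theta\mu)\}=\theta\mu
 \qquad(\theta\perp\Lambda).
 \label{eq:rho}
\end{equation}
Elements of $\Lambda$ have mean zero. A Killing field has
$\operatorname{div}JX=0$ only if it is parallel. Hence $\Lambda=0$ exactly
when the metric is asymmetric or flat.

By~\eqref{eq:sigma}, $\sigma(\nabla^2u)$ involves only first derivatives
of~$u$. Therefore
\[
 \Cod u=\nabla^2u-E\,\sigma(\nabla^2u)
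\]
is a Codazzi tensor for every function $u$, and $\Cod-\nabla^2$ has order
zero.

\begin{lemma}\label{lem:rank}
If $\lambda$ is smooth and not constant, the bilinear form
$\int_M\lambda\{\Cod u,\Cod v\}$ has infinite rank.
\end{lemma}

\begin{proof}
Write the form as $\int u\,(T_\lambda v)\,\mu$. Differentiating the 1-form
$\langle\nabla u,\nabla^2v\rangle$ and integrating by parts gives
\[
 2\int\lambda\{\nabla^2u,\nabla^2v\}
 =\int d\lambda\wedge\langle\nabla u,\nabla^2v\rangle
 -\int\lambda\langle\nabla u,J\nabla v\rangle\,\omega .
\]
The last integral, and all terms containing $\Cod-\nabla^2$, contribute
operators of order at most two to $T_\lambda$. So $T_\lambda$ has order three,
and its principal symbol is a nonzero constant times
$|\xi|^2*(d\lambda\wedge\xi)$. An operator of finite rank is smoothing, which
would force $d\lambda=0$.
\end{proof}

\begin{lemma}\label{lem:dec}
There are Codazzi tensors $h_1,\dots,h_N$, operators $G_1,\dots,G_N$ of order
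zero with values in the Codazzi tensors, and a functional $\ell$ given by
integration against a smooth function, such that every 2-form $\phi$ satisfies
\begin{equation}
 \phi=\sum_{j=1}^N\{h_j,G_j\phi\}+\ell(\phi)\,\mu .
 \label{eq:dec}
\end{equation}
Along an evolution whose metrics are all asymmetric, or all flat,
$\rho,h_j,G_j,\ell$ can be taken smooth in $t$.
\end{lemma}

\begin{proof}
For each point $x$ and each $\xi\ne0$ at $x$, some $u$ has
$\langle(\Cod u)\xi,J\xi\rangle\ne0$ at~$x$. Otherwise, since
$H^2\subset C^0$ and $\Cod-\nabla^2$ has order zero, the functional
$u\mapsto\nabla^2u|_x(\xi,J\xi)$ would be bounded on $H^2$, which is false. By
compactness of the unit tangent bundle, finitely many tensors $h_j=\Cod u_j$
serve for all $(x,\xi)$.

Define $A_j$ by $(A_jv)\mu=\{h_j,\Cod v\}$. It has order two, with principal
symbol a nonzero constant times $\langle h_j\xi,J\xi\rangle$. Thus
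$\sum A_jA_j^*$ is elliptic, and its kernel $\bigcap\ker A_j^*$ is a
finite-dimensional space of smooth functions. If this kernel contains a
nonconstant $\lambda$, Lemma~\ref{lem:rank} supplies one more $u_j$ with
$A_j^*\lambda\ne0$, and the dimension drops. After finitely many steps the
kernel contains only constants.

Let $\pi$ be the orthogonal projection onto the constants. Then
$\mathcal A=\sum A_jA_j^*+\pi$ is invertible and elliptic of order four.
Equation~\eqref{eq:dec} holds with
\[
 G_j(\theta\mu)=\Cod A_j^*\mathcal A^{-1}\theta,\qquad
 \ell(\theta\mu)=\pi\mathcal A^{-1}\theta .
\]

Along the evolutions in question, $\ker\sigma^*$ has constant dimension, zero
or two. So $E$, $\rho$ and $\Cod$ are smooth in~$t$. Ellipticity and
invertibility of $\mathcal A$ persist at nearby times, and also when the list
of $u_j$ is enlarged. By compactness, one finite list serves for all~$t$.
\end{proof}

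\section{Three Corrections}
\label{sec:three}

We now solve~\eqref{eq:goal}, keeping the initial and final metrics fixed. We
first bring the frames into $Z_t$, then remove any symmetries, and finally
correct the rotation rate.

\subsection{The Connection}

\begin{proposition}\label{prop:lift}
Suppose that~\eqref{eq:constraint} holds and that no $\omega_t$ vanishes
identically. Then there is a smooth path of frames $\bar P_t\in Z_t$ whose
metrics run from $g_0$ to $g_1$.
\end{proposition}

\begin{proof}
For $a\in H^1(M;\R)$, let $a_g$ be its $g$-harmonic representative. Define
$F_t(g)\in H_1(M;\R)$ by
\[
 F_t(g)(a)=\int_M\eta\wedge a_g,\qquad \eta=\tau(g_0,g)-\beta_t .
\]
Then $F_0(g_0)=F_1(g_1)=0$. It suffices to find an evolution from $g_0$ to
$g_1$ with $F_t(g_t)=0$ for all~$t$. Indeed, the Hodge decomposition then
gives $\eta=d\theta_t-*du_t$, with $\theta_t,u_t$ of mean zero and smooth
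in~$t$, and with $u_0=u_1=0$. The frames
$\bar P_t=e^{u_t}e^{\theta_tJ}B_t$ have $\alpha_{\bar P_t}=\beta_t$. On the
sphere, any evolution will do.

In positive genus we adjust $F_t$ by diffeomorphisms. Under pull-back by the
flow $\varphi_b$ of a vector field $X$, the rate of change of $\eta$ is
$-\iota_X\omega_g$ up to an exact form, and that of $a_g$ is $d(a_g(X))$. Also
$d\eta=\omega_t-\omega_g$. So the rate of change of $F_t(g)(a)$ is
\[
 \int a_g(X)\,\omega_g+\int a_g(X)\,(\omega_t-\omega_g)
 =\int a_g(X)\,\omega_t .
\]
Integrating along the flow,
\begin{equation}
 F_t(\varphi_b^*g)(a)-F_t(g)(a)
 =\int_M\Bigl(\int_0^b a_g(X)\circ\varphi_{b'}\,db'\Bigr)\omega_t .
 \label{eq:flux}
\end{equation}

\emph{Claim.} Let $I$ be a compact time interval, and $D$ a closed disc on
which $\omega_t$ has no zero for $t\in I$. For any evolution $g_t$ and any
smooth $z_t\in H_1(M;\R)$, there is a smooth family of diffeomorphisms
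$\Phi_t$, $t\in I$, with
$F_t(\Phi_t^*g_t)=F_t(g_t)+z_t$, and with $\Phi_t=\mathrm{id}$ whenever
$z_t=0$.

Choose simple closed curves $\gamma_k$ that form a basis of homology and pass
through the interior of~$D$. Choose a closed disc $D_0\subset D$ that misses
them.

Small changes of $F_t$ can be made exactly, inside $D_0$. Take a nonzero bump
function $\zeta_0\ge0$ supported in $D_0$. For $a'\in H^1(M;\R)$, let
$\Psi_t(a')$ be the change~\eqref{eq:flux} produced at $b=1$ by the vector
field dual to $\zeta_0a'_{g_t}$. The derivative of $\Psi_t$ at zero is the
bilinear form $\int\zeta_0\,g_t(a_{g_t},a'_{g_t})\,\omega_t$. It is definite,
because a nonzero harmonic form cannot vanish on an open set. By the inverse
function theorem, $\Psi_t$ has an inverse, smooth in $t\in I$ and fixing zero,
on a ball of some radius $\varepsilon_0$ independent of~$t$. The map $\Psi_t$
depends only on the metric and the harmonic forms on $D_0$. It is therefore
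unchanged if we first pull back $g_t$ by flows supported away from $D_0$.

Large changes can be made approximately, away from $D_0$. Write
$z_t=\sum_k z_t^k[\gamma_k]$. Near $\gamma_k$ take positive coordinates
$(x,y)$, $y\in\R/\mathbb Z$, with $\gamma_k=\{x=0\}$ oriented by $y$, and
write $\omega_t=p_t\,dx\wedge dy$. Dividing $x$ by a positive function of $y$
multiplies $p_t(0,y)$ by that function. Taking the function large on an arc in
$D$, we arrange that $\int p_t(0,y)\,dy\ne0$ for all $t\in I$. Let
$X=\zeta(x/\varepsilon)\,\partial_y$, where $\zeta\ge0$ is a nonzero bump
function. For small $\varepsilon$,
\[
 m(t)=\int_M\zeta(x/\varepsilon)\,\omega_t\ne0\qquad(t\in I).
\]
On a fixed thin annulus about $\gamma_k$ we have
$a_{g_t}=a(\gamma_k)\,dy+dv_t$, with $v_t$ bounded uniformly in~$t$. The
right-hand side of~\eqref{eq:flux} is then
\[
 b\,m(t)\,a(\gamma_k)+\int_M(v_t\circ\varphi_b-v_t)\,\omega_t .
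\]
The last term is $O(\varepsilon)$ \emph{uniformly in $b$}, since its integrand
is bounded and is supported where $|x|=O(\varepsilon)$. With $b=z_t^k/m(t)$,
we change $F_t$ by $z_t^k[\gamma_k]+O(\varepsilon)$.

Do this for each $k$ in turn, choosing each $\varepsilon$ after the preceding
pull-backs, so that the total error is less than $\varepsilon_0$. Then remove
the error with $\Psi_t^{-1}$. When $z_t=0$, every map used is the identity.
This proves the Claim.

Since no $\omega_t$ vanishes identically, each time has a neighbourhood $I$ to
which the Claim applies. Choose finitely many cut-off functions $\nu_i(t)$,
each supported in such a neighbourhood, so that the sets $\{\nu_i=1\}$ cover
$[0,1]$. Start with any evolution from $g_0$ to $g_1$, and apply the Claim
successively with $z_t=-\nu_i(t)F_t(g_t)$. The end metrics do not move, and
$F_t(g_t)$ is multiplied in all by $\prod_i(1-\nu_i)=0$.
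\end{proof}

\subsection{The Symmetries}

\begin{proposition}\label{prop:asym}
Suppose that no $\omega_t$ vanishes identically. A smooth path of frames
$\bar P_t\in Z_t$ with asymmetric end metrics can be perturbed within $Z_t$,
with its ends fixed, so that all its metrics are asymmetric. Moreover, every
nonflat metric is joined to an asymmetric one by a time-flat evolution.
\end{proposition}

\begin{proof}
The connection $\nabla^t$ is not flat, so $L$ has no nonzero parallel section.
Writing $d_t=d^{\nabla^t}$ on $L$-valued 1-forms, the projections
$\Pi_t=1-d_t^*(d_td_t^*)^{-1}d_t$ onto $Z_t$ thus form a smooth family of
order zero. By~\eqref{eq:Lambda}, the metric of a frame $P\in Z_t$ fails to be
asymmetric exactly when
\begin{equation}
 \int_M\lambda\,\{P,Q\}=0\quad\text{for all }Q\in Z_t
 \label{eq:sym}
\end{equation}
for some nonzero $\lambda\in L^2$.

Fix a time $t_*$, put $P_*=\bar P_{t_*}$, and take $\Lambda,\rho,\mu$ for that
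frame. Testing~\eqref{eq:sym} with $Q=\Pi_t\rho(\theta\mu)$,
$\theta\perp\Lambda$, gives an equation $T(t,P)\lambda=0$. Here
$T(t,P):L^2\to\Lambda^\perp$ is bounded and depends smoothly on $t$ and on
$P\in C^0$. By~\eqref{eq:rho}, $T(t_*,P_*)$ is the orthogonal projection. Near
$(t_*,P_*)$ the kernel of $T$ is therefore a smoothly varying graph
$\lambda=\Xi(t,P)\lambda_0$ over $\lambda_0\in\Lambda$, with
$\Xi(t_*,P_*)\lambda_0=\lambda_0$. The case $\Lambda=0$ shows that asymmetry
is an open condition on $(t,P)$.

Suppose that $n_*=\dim\Lambda>0$. No unit $\lambda_0\in\Lambda$ is constant.
By Lemma~\ref{lem:rank} and compactness of the unit sphere of $\Lambda$, there
is a finite-dimensional space $V$ of Codazzi tensors of $P_*$ on which every
form $\int\lambda_0\{h,k\}$, $\|\lambda_0\|=1$, has rank at least $n_*+1$. For
a smooth path $P_t\in Z_t$ uniformly close to $\bar P_t$, for $t$ near $t_*$
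and for small $h\in V$, define $\Upsilon(t,h,\lambda_0)\in V^*$ by
\[
 \Upsilon(t,h,\lambda_0)(k)
 =\int_M\bigl(\Xi(t,P_t+\Pi_th)\lambda_0\bigr)\,\{P_t+\Pi_th,\Pi_tk\}.
\]
If the metric of $P_t+\Pi_th$ is not asymmetric, then $\Upsilon$ vanishes for
some unit~$\lambda_0$.

At $t=t_*$, $P_t=P_*$, $h=0$, the derivative of $\Upsilon$ in $h$ is the form
$\int\lambda_0\{h,k\}$, because $\{P_*,k\}=0$. So $\Upsilon$ has rank at least
$n_*+1$ on a neighbourhood that is uniform over all sufficiently close paths.
Its domain has dimension $1+\dim V+(n_*-1)$. Its zero set thus lies locally in
submanifolds of dimension $\dim V-1$, and projects to a set of measure zero
in~$V$. Hence, for almost every small $h$, the metric of $P_t+\Pi_th$ is
asymmetric throughout a fixed compact interval around~$t_*$.

The times at which the metric of $\bar P_t$ is not asymmetric form a compact
subset of $(0,1)$. Cover it by the interiors of finitely many such intervals,
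contained in $(0,1)$. For each in turn add $\nu(t)\Pi_th$, where $\nu$ equals
one on the interval and vanishes near $t=0,1$. By openness, $h$ can be chosen
small enough to preserve asymmetry on the intervals already treated and
outside the cover. This proves the first statement.

For the second, apply the same argument to a constant path and a constant
connection. It gives a small Codazzi tensor $h$ for which $P_*+h$ has an
asymmetric metric, and the segment $P_*+th$ is time-flat.
\end{proof}

\subsection{The Rotation Rate}

\begin{proposition}\label{prop:rot}
Let $\bar P_t\in Z_t$ be a smooth path of frames whose metrics are all
asymmetric or all flat. Then~\eqref{eq:goal} has a smooth solution by frames
$P_t$ with the same ends. For any fixed integer $m\ge2$, it can be taken
arbitrarily close to $\bar P$ in $\X^m=C([0,1];H^m)$.
\end{proposition}

\begin{proof}
\emph{Construction.} Take $\rho_t,h_j(t),G_j(t),\ell_t,\mu_t$ from
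Section~\ref{sec:cod}, carried to $L$ by $\bar P_t$. Since $\Lambda=0$, the
forms $\rho_t\phi$, $h_j$ and $G_j\phi$ lie in $Z_t$ for every smooth $\phi$,
and
\begin{equation}
 \{\bar P,\rho_t\phi\}=\phi,\qquad \{\bar P,h_j\}=\{\bar P,G_j\phi\}=0 .
 \label{eq:ident}
\end{equation}

Choose smooth 1-periodic functions $w_0,\chi_1,\dots,\chi_N$ that vanish near
the integers, where $w_0$ has mean one and the $\chi_j$ are nonzero with
disjoint supports. Put $\psi_j=-\chi_j'/(2\int_0^1\chi_j'^2)$. Then
$w_j=\chi_j\psi_j'-\chi_j'\psi_j$ also has mean one. All these functions will
be evaluated at $t/\delta$, where $1/\delta$ is a large integer.

The unknown is a time-dependent 2-form $f\in\X^m$. Divide $[0,1]$ into
intervals of length $\delta$. Let $\hat t$ be the left end of the interval
containing $t$, and $\hat f$ the time average of $f$ over that interval. Set
\begin{align*}
 W&=\sqrt\delta\sum_j\bigl(\chi_j\,h_j(t)+\psi_j\,G_j(t)\hat f\bigr),
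 & c&=-w_0\,\ell_{\hat t}(\hat f),\\
 q&=\sum_jw_j\,\{h_j(\hat t),G_j(\hat t)\hat f\}-c\,\mu_{\hat t},
 & \Theta&=\int_0^t(f-q)\,dt',
\end{align*}
and
\[
 P=\bar P+W+U,\qquad U=\rho_t\Theta .
\]
The quantities $W,c,q$ vanish near the division points and are smooth in~$t$.
By~\eqref{eq:dec}, $q$ has average $\hat f$ on each interval, so $\Theta$
vanishes at the division points. In particular $P=\bar P$ at $t=0,1$.

\emph{Estimates.} Write $O(\delta^a)$ for a polynomial map of $f$ whose
multilinear coefficients have norm at most a constant times $\delta^a$. We
require this on $\X^m$, and also when one argument and the value are measured
in $\X^{m-1}$. Products respect the notation, since on a surface
$H^m\cdot H^m\subset H^m$ and $H^m\cdot H^{m-1}\subset H^{m-1}$. We have
\[
 W=O(\delta^{1/2}),\quad \dot W=O(\delta^{-1/2}),\quad U=O(\delta),\quad
 \dot U=\rho_t(f-q)+O(\delta).
\]
Antisymmetry of the bracket and disjointness of the supports give
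\[
 \{W,\dot W\}=\sum_jw_j\{h_j(t),G_j(t)\hat f\}+O(\delta)
 =q+c\mu_t+O(\delta).
\]
By~\eqref{eq:ident}, $\{\bar P,\dot U\}=f-q+O(\delta)$. Differentiating the
identity $\{\bar P,W\}=0$ gives
$\{\bar P,\dot W\}=\{W,\dot{\bar P}\}=O(\delta^{1/2})$. Apart from
$\{\bar P,\dot{\bar P}\}$, the other terms of $\{P,\dot P\}$ are
$\{U,\dot{\bar P}\}$, $\{W,\dot U\}$, $\{U,\dot W\}$ and $\{U,\dot U\}$, all
$O(\delta^{1/2})$. Finally, $c\{P,JP\}=c\mu_t+O(\delta^{1/2})$. Altogether,
\begin{equation}
 \{P,\dot P\}-c\{P,JP\}=\{\bar P,\dot{\bar P}\}+f+\N(f),\qquad
 \N=O(\delta^{1/2}),
 \label{eq:fixed}
\end{equation}
where $\N$ has degree at most three.

Consider the ball in $\X^m$ of radius $1+\|\{\bar P,\dot{\bar P}\}\|$. For
small $\delta$, the map $f\mapsto-\{\bar P,\dot{\bar P}\}-\N(f)$ is a
contraction of this ball into itself. Its fixed point makes~\eqref{eq:fixed}
vanish. Since $P-\bar P=O(\delta^{1/2})$, each $P_t$ is invertible and
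preserves orientation. Fix $\delta$ small enough that, in addition,
$1+D\N(f)$ is invertible on both $\X^m$ and $\X^{m-1}$, and each map
$\phi\mapsto\{P_t,\rho_t\phi\}$ is invertible on $H^m$ and has principal
symbol close to one.

\emph{Smoothness in space.} Suppose that $f\in\X^{m+l-1}$ with $l\ge1$. Let
$\partial$ be a product of $l$ covariant derivatives along time-independent
vector fields, so that $\partial f\in\X^{m-1}$. The map $\N$ is built from
operators of order zero, pointwise products and time integrals. Commuting
$\partial$ through it yields $D\N(f)\partial f$, together with terms of the
same construction in which each factor $f$ carries at most $l-1$ derivatives.
These terms lie in $\X^m$. So the equation gives
$(1+D\N(f))\partial f\in\X^m$, and invertibility on both spaces gives
$\partial f\in\X^m$. By induction, $f$ lies in every $\X^{m+l}$.

\emph{Smoothness in time.} With the averages $\hat f$ now fixed, the equation
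reads
\[
 \{P,\rho_tf\}=c\{P,JP\}
 -\{P,\dot{\bar P}+\dot W+\dot\rho_t\Theta-\rho_tq\}.
\]
The operator acting on $f$ on the left is elliptic of order zero and
invertible on $H^m$, hence on every Sobolev space. If $f$ is $C^l$ in time
with values in every Sobolev space, then $\Theta$ and $P$ are $C^{l+1}$, and
the equation shows that $f$ is $C^{l+1}$. Thus $P$ is smooth. It lies in $Z_t$
by construction.
\end{proof}

\section{Prescribed Time-curvature}
\label{sec:proof}

In both theorems, necessity is Eq.~\eqref{eq:constraint}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lift} gives frames in $Z_t$ with the required end
metrics. Proposition~\ref{prop:asym} makes all their metrics asymmetric.
Proposition~\ref{prop:rot} then gives a solution of~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $\tau(g_0,g_1)$ be exact, so that $\omega_{g_0}=\omega_{g_1}$. Suppose
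first that this form is not identically zero. By Proposition~\ref{prop:asym},
there are time-flat evolutions from $g_0,g_1$ to asymmetric metrics
$g_0',g_1'$. By additivity, $\tau(g_0',g_1')$ is exact, and
Theorem~\ref{thm:main} with $s=0$ joins $g_0'$ to $g_1'$. Reparametrise the
three evolutions so that they are stationary near their ends, and concatenate
them. The result is smooth and time-flat.

Otherwise $M$ is a torus and $g_0,g_1$ are flat. Take any evolution $g_t$
between them and solve $\Delta_{g_t}u_t=K_{g_t}$ with $u_t$ of mean zero. The
metrics $\bar g_t=e^{2u_t}g_t$ are flat and have the same ends. Their
time-curvature is closed by~\eqref{eq:bianchi2}. By~\eqref{eq:adjoint} it is
orthogonal to the harmonic forms, which are parallel. It is therefore exact,
and $\tau(g_0,\bar g_t)=d\theta_t$ with $\theta_t$ smooth. Rotating the
symmetric frames of $\bar g_t$ by $e^{\theta_tJ}$ puts them in $Z_0$, and
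Proposition~\ref{prop:rot} applies with $s=0$.

On the sphere, $\tau$ is exact precisely when
$d\tau=\omega_{g_0}-\omega_{g_1}$ vanishes.
\end{proof}

Neither assumption in Theorem~\ref{thm:main} can be omitted. If $g_0$ has a
Killing field $X$, then~\eqref{eq:adjoint} forces $\int s_0(JX)\,\mu=0$, and
likewise at $t=1$. If $\omega_t\equiv0$ at an intermediate time, then $g_t$ is
flat. We have just seen that $\tau$ is exact for any two flat metrics, so this
fixes $\beta_t$ up to an exact form. These conditions do not follow
from~\eqref{eq:constraint}.

The theorems also give the least amount of time-curvature that a change of
shape requires. If $M$ is not a torus, then for any metrics $g_0,g_1$ and any
continuous norm on smooth 1-forms,
\begin{equation}
 \inf_{\text{evolutions}}\int_0^1\|s_t\|\,dt
 =\inf_\theta\|\tau(g_0,g_1)+d\theta\| .
 \label{eq:least}
\end{equation}
The lower bound follows from~\eqref{eq:constraint}. For the upper bound, move
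both ends to asymmetric metrics by time-flat evolutions, and prescribe
$s_t=\tau(g_0,g_1)+d\theta$ between these. The Gauss--Bonnet theorem ensures
$\omega_t\not\equiv0$, and the integral is unchanged by the reparametrisation
needed to concatenate.

\section{Higher Dimensions}
\label{sec:high}

For comparison, let $M$ be closed and connected, of dimension $n\ge3$. An
elementary argument shows that the uniform rescalings found in~\cite{Thi} are
then generically the only time-flat evolutions.

Call a point \emph{good} for a metric if the Ricci eigenvalues are distinct
there and the coefficients $\gamma_{ijk}=g(\nabla_{e_i}e_j,e_k)$ of an
orthonormal Ricci eigenframe satisfy
\begin{equation}
 \gamma_{ijk}\gamma_{jki}+\gamma_{jki}\gamma_{kij}+\gamma_{kij}\gamma_{ijk}\ne0
 \label{eq:good}
\end{equation}
for all distinct $i,j,k$. This is an open condition on the 3-jet of the
metric, unaffected by constant rescaling.

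A Codazzi tensor $h$ commutes with the Ricci tensor~\cite{Bou}. Near a good
point it is therefore diagonal in this frame, with eigenvalues $h_i$. Symmetry
of $\nabla h$ gives
\[
 (h_j-h_k)\gamma_{ijk}=(h_k-h_i)\gamma_{jki}=(h_i-h_j)\gamma_{kij}.
\]
The three differences also sum to zero. The determinant of this linear system
is the expression in~\eqref{eq:good}, so $h$ is a multiple of $\Id$. The
Codazzi equation makes the multiple locally constant.

Suppose that the good points of $g_0$ are dense, and let $g_t$ be time-flat.
Take a connected open set whose closure consists of good points. The times at
which $g_t$ is a constant multiple of $g_0$ on this set form a closed set. It
is also open, by the preceding paragraph, and so it is all of $[0,1]$. By
density, $\kappa$ is a multiple of $\Id$ everywhere. Hence $g_t=b(t)g_0$ for a
function $b$ of time alone.

Any given point can be made good by a small perturbation. First separate the
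Ricci eigenvalues $\varrho_i$ by a conformal factor quadratic in normal
coordinates. Next note that
$\nabla_i\mathrm{Ric}_{jk}=(\varrho_j-\varrho_k)\gamma_{ijk}$. In normal
coordinates along the eigenframe, adding $\varepsilon x_i^3$ to
$g_{jk}=g_{kj}$ changes this component by $-3\varepsilon$ and leaves the rest
of the 1-jet of the Ricci tensor unchanged. So~\eqref{eq:good} can be
achieved. Using a countable dense set of points, we conclude that the metrics
with dense good points form a residual set.

\section{Discussion}

On a closed surface of genus at least two, the integrated Bianchi
identity~\eqref{eq:constraint} is the only relation between the time-curvature
and the end metrics. On the sphere and the torus, any further condition comes
from a symmetric end metric or from a passage through a flat metric. For zero
time-curvature there are no further conditions in any genus.

Time-flat evolutions of a surface reach far beyond uniform rescaling. For
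example, any two negatively curved metrics are joined by one after an isotopy.
Moser's theorem on area forms~\cite{Mos} first makes their curvature forms
equal, so that $\tau$ is closed. The time-one flow of the field $X$ with
$\iota_X\omega=\tau$ preserves $\omega$ and makes $\tau$ exact. Conversely,
such flows produce any periods of $\tau$. Two isometric metrics with the same
curvature form therefore need not be joined by a time-flat evolution.

Our treatment is intrinsic, and does not ask that the metrics come from
surfaces embedded in three-dimensional space. The evolutions constructed
oscillate rapidly, and we have not tried to minimise their rate of strain.
Surfaces with boundary, and nonzero time-curvature prescribed at a symmetric
end metric, are not covered.

\end{document}
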